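# THE COMBINATORIAL CENTRAL LIMIT THEOREM FOR PERMUTATIONS WITH WEIGHTS AND RESTRICTED POSITIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\pi$ be a random permutation with probabilities proportional to $\prod_i w_{i\pi(i)}$, where zero weights forbid positions. For arbitrary real scores, we bound the distance of the standardized statistic $\sum_i a_{i\pi(i)}$ from the normal law by a Lyapunov ratio. The doubly stochastic scaling of the weights need only have a spectral gap and polylogarithmically small entries. In particular, the result covers random perfect matchings of every regular bipartite expander of polylogarithmic degree.

In general the bound contains a power of $\log n$. For dense weights and for polynomially pseudorandom weights, it has the sharp form found by Bolthausen for uniform permutations. The proof extends the iterated local changes of Bolthausen and Schneller from transpositions to alternating paths.

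## Introduction and summary

Let $A=(a_{ij})$ be a real $n\times n$ matrix and $W=(w_{ij})$ a nonnegative one with positive permanent. Choose a permutation $\pi$ with probability $\prod_i w_{i\pi(i)}/\operatorname{per}W$ and put
$$T_A=\sum_{i=1}^n a_{i\pi(i)}.$$
We ask how close the distribution function $\mathscr F_A$ of the standardized $T_A$ is to the normal distribution function $\Phi$.

For constant weights, $T_A$ is a linear rank statistic under the null hypothesis. With truncated data, each observation can occupy only certain positions, and the null distribution is uniform on the permitted permutations (Efron and Petrosian [6]). Other weights occur in conditional permutation tests [2] and in exponential families of permutations [14]. For weights $0$ and $1$, $\pi$ is a uniform perfect matching of a bipartite graph.

The case of constant weights is well understood. Hoeffding [9] proved asymptotic normality, Bolthausen [3] found the sharp error bound, and Schneller [15] obtained Edgeworth expansions. For a recent refinement see [11]. Diaconis, Graham and Holmes [4] called for limit theorems under restricted positions. They proved some in special cases and proposed Stein's method for the rest.

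For weights bounded above and below and for bounded scores, normal limits can be drawn from McCullagh's formula for the permanent [12], or from Barvinok's zero-free region [1] together with [13]. Granet and Joos [8] obtained Poisson limits in dense regular expanders. We know of no Lyapunov-type bound for general weights, and of no central limit theorem for general sparse expanders.

Scale $W$ to a doubly stochastic matrix with largest entry $\varepsilon$ and spectral gap $\gamma$. Let $\beta_A$ be the Lyapunov ratio defined in section 1. If $\varepsilon\le c_0(\gamma/\log n)^{10}$, we prove
$$\|\mathscr F_A-\Phi\|\le \mathcal K_1\Big(\frac{\log n}{\gamma}\Big)^5\beta_A\qquad\text{(cf. Theorem 1.1).}\tag{I}$$
If $\varepsilon=O(1/n)$ and $\gamma$ is bounded below, or if both $\varepsilon$ and $1-\gamma$ are polynomially small, then even
$$\|\mathscr F_A-\Phi\|\le \mathcal K_2\,\beta_A\qquad\text{(cf. Theorem 1.3).}\tag{II}$$
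The gap cannot be dropped (cf. Remark 1.4 c)).

The plan of the proof comes from [3] and [15, section 3.5]. A local change of $\pi$ is made so that, given the change, what remains is the statistic of a submatrix. A further change separates the first increment from this remainder. The resulting second-order term is controlled by the smoothness of the statistics of submatrices.

In a sparse graph a transposition is usually forbidden, so we switch along alternating paths. Such switchings go back at least to Jerrum and Sinclair [10] and were used for expanders in [5, 8]. They give exact independence only outside a small exceptional set. We show that this set contributes differences of the very kind being estimated, for smaller matrices, so that it can be absorbed by a recursion. Stein's method is applied to exponential functions, as in Tikhomirov [17].

Sections 2–4 contain the preparations, sections 5 and 6 prove (I) and (II), and section 7 gives applications.

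## 0. Notations and preliminary remarks

**a) Weights.** Set to zero the weights that lie on no permutation of positive probability. Rows and columns can then be rescaled to give a doubly stochastic matrix $P=(p_{ij})$ [16]. This does not change the law of $\pi$. We write $\lambda(S)$ for the second largest singular value of a matrix $S$, and
$$\varepsilon=\max p_{ij},\qquad \lambda=\lambda(P),\qquad \gamma=1-\lambda,\qquad \tau=\gamma^{-1}\log n .$$

**b) Graphs.** Rows and columns are the $2n$ *vertices*. A row and a column form an *edge*, whose entries are written $p_{xy},a_{xy}$ regardless of order. Permutations are perfect matchings. For a set $\Gamma$ of edges, $p(\Gamma)=\prod_{e\in\Gamma}p_e$ and $a(\Gamma)=\sum_{e\in\Gamma}a_e$.

Let $Q$ be the symmetric stochastic matrix on the vertices which moves from $x$ to $y$ on the other side with probability $p_{xy}$. If $y$ is on the side reached from $x$ in $l$ steps, then
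$$|Q^l(x,y)-1/n|\le\lambda^l,\qquad\text{and, for } l\ge2,\qquad |Q^l(x,y)-1/n|\le\varepsilon\lambda^{l-2}.\tag{0.1}$$
The second bound holds because the rows and columns of $P$ have Euclidean norm at most $\sqrt\varepsilon$.

**c) Submatrices.** The letter $D$ denotes a set of equally many rows and columns, and $|D|$ is the number of its rows. We write $D+ij=D\cup\{i,j\}$. The *system $D$* is what remains after **deleting** $D$. Its permanent, law and statistic are $Z_D$, $\mathbb P_D$ and $T_D$, and
$$\mu_D=E_DT_D,\qquad \sigma_D^2=\operatorname{Var}_D T_D,\qquad Y_D(t)=E_D\,e^{\mathrm it(T_D-\mu_D)} .$$

**d) Constants.** $C$ and the constants implied by $O(\cdot)$ are absolute unless a dependence is shown. The small constant $c_0$ is chosen after all other absolute constants. $\|\cdot\|$ is the supremum norm.

## 1. Definitions and results

Let $\breve a_{ij}=a_{ij}-u_i-v_j$, where $u,v$ minimize $\sum p_{ij}\breve a_{ij}^2$. Define
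$$s_A^2=\sum_{i,j}p_{ij}\breve a_{ij}^2,\qquad \hat a_{ij}=\breve a_{ij}/s_A,\qquad \beta_A=\sum_{i,j}p_{ij}|\hat a_{ij}|^3 .$$
Replacing $a$ by $\hat a$ leaves $\mathscr F_A$ unchanged. Hölder's inequality gives $\beta_A\ge n^{-1/2}$.

**1.1 Theorem.** *There are absolute constants $c_0,\mathcal K_1>0$ with the following property. Suppose that $n\ge2$, $\gamma>0$, $s_A>0$ and*
$$\varepsilon\le c_0\,\tau^{-10}.\tag{1.2}$$
*Then*

a) $|\mathbb P(\pi(i)=j)-p_{ij}|\le\mathcal K_1\tau^3\varepsilon\,p_{ij}$ *for all* $i,j$,

b) $|\operatorname{Var}(T_A)/s_A^2-1|\le\min\{\mathcal K_1\tau^4\sqrt\varepsilon,\ 1/4\}$,

c) $\|\mathscr F_A-\Phi\|\le\mathcal K_1\tau^5\beta_A$.

**1.3 Theorem.** *Let $\operatorname{Var}(T_A)>0$.*

a) *If $\varepsilon\le K/n$ and $\gamma\ge\gamma_0>0$, then $\|\mathscr F_A-\Phi\|\le C(K,\gamma_0)\,\beta_A$.*

b) *If $\varepsilon\le n^{-\alpha}$ and $\lambda\le n^{-\alpha}$ with $\alpha>0$, then $\|\mathscr F_A-\Phi\|\le C(\alpha)\,\beta_A$.*

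**1.4 Remarks**

a) For constant weights, Theorem 1.3 is Bolthausen's theorem. In typical applications $\beta_A$ is of order $n^{-1/2}$.

b) For a $d$-regular bipartite graph, $\varepsilon=1/d$. With a fixed gap, (1.2) asks that $d\ge C(\gamma)\log^{10}n$. We do not claim that the exponents $10$ and $5$ are best possible, and bounded degrees are not covered.

c) Divide the rows and the columns into $N$ cyclically ordered blocks of odd size $d$. Let a row of block $b$ be permitted only in the column blocks $b$ and $b+1$, with equal weights and with scores $-1$ and $+1$. Then $\varepsilon=1/(2d)$ and $\beta_A=n^{-1/2}$.

Every block sends the same number $f$ of rows forward, with probability proportional to $\binom df^N$, and $T_A=N(2f-d)$. If $N/d\to\infty$, then $T_A=\pm N$ with probability tending to one. So without a gap, normality can fail for degrees almost as large as $\sqrt n$.

## 2. The permanents of the submatrices

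In sections 2–6 we assume (1.2) and $a=\hat a$, and we write $\beta=\beta_A$. Thus
$$\sum_yp_{xy}a_{xy}=0\ \text{ for every vertex }x,\qquad\sum_ep_ea_e^2=1 .\tag{2.1}$$
Since $\varepsilon\ge1/n$, condition (1.2) forces $n$ to be large and $\tau\ge\log n\ge 1$. Put
$$L=\lceil1000\,\tau^2\rceil,\qquad\eta=n^{-9}.$$
Then $L$ is a small fraction of $n$. Moreover, $2^{-L/m}\le n^{-15}$ whenever $m\le43\tau$.

**2.2 Lemma.** *Let $S$ be doubly stochastic of order $n'\le n$, with entries at most $2\varepsilon$ and $\lambda(S)^q\le n^{-10}$. Let $r\in\{2q,2q+1\}$. Fix $x_0,x_r$ and a set $I_0$ containing neither. Give the walk $(x_0,\dots,x_r)$ the weight $n'\prod_lS(x_{l-1},x_l)$. Call it* good *if it avoids $I_0$ and $x_l\ne x_{l'}$ for all $l<l'$ with $(l,l')\ne(0,r)$.*

*Then the total weight is within $\eta$ of $1$, and the walks that are not good have weight at most $4r(r+|I_0|)\varepsilon$.*

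**Proof:** For $l\ge q$, all entries of $n'S^l$ are within $\eta$ of $1$. This gives the first claim. For $l\ge1$, all entries of $S^l$ are at most $2\varepsilon$. Hence
$$n'S^l(x,y)\,S^{l'}(x',y')\le4\varepsilon\qquad\text{if } l,l'\ge1,\ l+l'\ge2q .$$
This bounds the weight of the walks visiting a given point of $I_0$ at a given time. It also bounds the weight of those with $x_l=x_{l'}$, which is at most $n'\max_xS^{l'-l}(x,x)\,S^{r-(l'-l)}(x_0,x_r)$. □

Fix $D$, a row $i$ and a column $j$ outside $D$, and set
$$D^+=D,\qquad D^-=D+ij .$$
Let $\Omega$ be the set of sequences $\omega=(u_0,v_0,u_1,v_1,\dots,u_{2q},v_{2q})$ of distinct vertices outside $D$, alternately rows and columns, with $u_0=i$ and $v_{2q}=j$. Put
$$\omega^+=\{u_lv_l:0\le l\le2q\},\qquad\omega^-=\{u_{l+1}v_l:0\le l<2q\},\qquad p(\omega)=p(\omega^+)p(\omega^-).$$
For either sign, deleting the vertices of $\omega^\pm$ from the system $D^\pm$ leaves the **same** system $D\cup\omega$.

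Let $\pi$ be a perfect matching of the system $D^\pm$. In the minus case, add the *artificial* edge $ij$ to it. For a doubly stochastic $R$ of order $n'$, define
$$S_\pi(x,x')=R_{x\pi(x')}.$$
This is $R$ with permuted columns, so $\lambda(S_\pi)=\lambda(R)$ for **every** $\pi$. We consider walks of $S_\pi$ from $\pi^{-1}(j)$ to $i$, of length $2q$ in the plus case and $2q+1$ in the minus case.

**(2.3)** *Except in the plus case with $\pi(i)=j$, the good walks correspond bijectively to the $\omega\in\Omega$ with $\omega^\pm\subset\pi$. The weight of such a walk is $n'\prod_{e\in\omega^\mp}R_e$.*

Indeed, the walks in question are $(u_{2q},\dots,u_0)$ and $(u_0,\dots,u_{2q},i)$, respectively.

**2.4 Proposition.** *There is an absolute constant $C_0\geq 1$ such that, with $\delta=C_0\tau^3\varepsilon$,*
$$Z_D>0\qquad\text{and}\qquad|Z_{D+ij}/Z_D-1|\le\delta\qquad\text{for all }|D|\le4L\text{ and }i,j\notin D .$$

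**Proof:** Take $q=\lceil20\tau\rceil$ and $R=P$. Extend each $\pi$ by a fixed bijection from the deleted rows to the deleted columns, and let $I_0$ be the set of deleted rows. By (2.3) and Lemma 2.2, the sum $n\sum_{\omega\in\Omega}p(\omega)Z_{D\cup\omega}$ equals both
$$Z_{D+ij}\,(1+O(\tau^3\varepsilon))\qquad\text{and}\qquad(Z_D-p_{ij}Z_{D+ij})\,(1+O(\tau^3\varepsilon)).$$
The claim follows by induction on $|D|$, since $Z_\emptyset>0$. □

For $|D|\le4L$ and every edge $e$ of the system $D$, we obtain
$$|\mathbb P_D(e\in\pi)-p_e|\le\delta p_e,\qquad E_D|T_D|\le2\sum_ep_e|a_e|\le2\sqrt n .\tag{2.5}$$
By (1.2) we may use $\delta\le\gamma/2$ and $(1+\delta)^{100\tau}\le2$.

## 3. Construction of the local changes

We first introduce a measure of the size of the scores near a vertex. Let $k\ge1$ be the least integer such that all entries of $Q^k$ are at most $2/n$. The same then holds for all higher powers, and $k\le\lceil\tau\rceil$ by (0.1). For $\nu\in\{2,3\}$ put
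$$f_\nu(x)=\sum_yp_{xy}|a_{xy}|^\nu,\qquad\beta_\nu=\sum_ep_e|a_e|^\nu,\qquad h_\nu^\nu=\sum_{l=0}^{k-1}Q^lf_\nu+\frac{k\beta_\nu}{n},$$
and $H_\nu(xy)=h_\nu(x)+h_\nu(y)$. We omit the index $\nu$ where possible.

For $l\ge k$ we have $Q^lf\le2\beta_\nu/n$. Consequently, for all $l\ge0$,
$$Q^lf\le2h^\nu,\qquad Q^lh^\nu\le3h^\nu,\qquad h\ge n^{-1/2},\qquad\sum_ep_eH(e)^\nu\le Ck\beta_\nu .\tag{3.1}$$
Put $g(e)=(|a_e|+H(e))^\nu$. If $e_l$ is the $l$-th edge of a random walk with matrix $Q$ started at $x$, then (3.1) gives
$$E\,g(e_l)\le72\,h(x)^\nu .\tag{3.2}$$

For a partial matching $\Gamma$ of the system $D^\pm$, let $D(\Gamma)$ be the union of $D^\pm$ and the vertices of $\Gamma$. Given $\Gamma\subset\pi$, the statistic $T_{D^\pm}$ is distributed as $a(\Gamma)+T_{D(\Gamma)}$. Put
$$U(\Gamma)=H(ij)+\sum_{e\in\Gamma}\big(|a_e|+H(e)\big).$$

**3.3 Definition.** An *exchange of length $m$ and defect $\rho$* for $(D,i,j)$ is a pair of finite measures $\Lambda^\pm$ on the partial matchings of the systems $D^\pm$ with $|D(\Gamma)|\le|D|+m$, having three properties.

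- **(E1)** For every function $F$ of $\pi$,
$$\Big|E_{D^\pm}F-\int E_{D^\pm}(F\mid\Gamma\subset\pi)\,d\Lambda^\pm\Big|\le\eta\,E_{D^\pm}|F| .$$
- **(E2)** The images of $\Lambda^-$ and $\Lambda^+$ under $\Gamma\mapsto D(\Gamma)$ differ by a signed measure $\Xi$ of total variation at most $\rho$.
- **(E3)** $\int U^\nu d\Lambda^\pm\le(C_1mH(ij))^\nu$ for $\nu=2,3$.

Here $C_1$ is an absolute constant, large enough for the two constructions below.

Let $G(D')=\sum_{x\in D'\setminus D}h(x)$. Since $G(D(\Gamma))\le U(\Gamma)$, Hölder's inequality gives
$$\int G^\theta\,d|\Xi|\le2\rho^{1-\theta/\nu}(C_1mH(ij))^\theta\qquad(0<\theta<\nu).\tag{3.4}$$
Again by Hölder's inequality, (E3) follows once we know that
$$\int\sum_{e\in\Gamma}g(e)\,d\Lambda^\pm\le CmH(ij)^\nu .\tag{3.5}$$

**3.6 Proposition.** *Let $q\le\lceil20\tau\rceil$ satisfy $(\lambda+\delta)^q\le n^{-10}$; the value $q=\lceil20\tau\rceil$ always does. For $|D|\le3L$ there is an exchange of length $m=2q+1\le43\tau$ and defect $C\tau^4\varepsilon$ such that*
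$$\Big|\int a(\Gamma)\,d\Lambda^\pm\Big|\le C\tau^3\sqrt\varepsilon\,H_\nu(ij)\qquad(\nu=2,3).\tag{3.7}$$

**Proof:** Let $R_e=\mathbb P_D(e\in\pi)$. This matrix is doubly stochastic of order $n'=n-|D|$. By (2.5), it differs from a submatrix of $P$ by at most $\delta$ in operator norm. Hence $\lambda(R)\le\lambda+\delta$, and Lemma 2.2 applies to every $S_\pi$, with $I_0=\emptyset$.

The *record* of a walk is the sequence of pairs $(x_l,\pi(x_l))$, $0\le l\le r$. Let $\Gamma$ be the set of these pairs, without the artificial edge. The record determines the weight of the walk, and it occurs for $\pi$ exactly when $\Gamma\subset\pi$. Give each record the mass
$$\Lambda^\pm=(\text{its weight})\cdot\mathbb P_{D^\pm}(\Gamma\subset\pi).$$
The image under the map to $\Gamma$ is denoted by the same symbol.

**For (E1):** The integral equals $E_{D^\pm}(F\cdot\text{total weight of the walks of }S_\pi)$. Now use Lemma 2.2.

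**For (E2):** By (2.3), the record belonging to $\omega\in\Omega$ has mass
$$n'\prod_{e\in\omega^\mp}R_e\cdot p(\omega^\pm)\,\frac{Z_{D\cup\omega}}{Z_{D^\pm}}=(1+O(\tau\delta))\,n\,p(\omega).\tag{3.8}$$
Here we used Proposition 2.4 and $n'/n=1-O(\delta)$. For both signs, $D(\Gamma)=D\cup\omega$. All other records have total mass $O(\delta)$, by Lemma 2.2 and $\mathbb P_D(ij\in\pi)\le2\varepsilon$. So the defect is $O(\tau\delta)$.

**For (E3):** Fix $\pi$. Let $g_\pi(x)$ be the value of $g$ at the edge $x\pi(x)$, or $0$ if this edge is artificial. Each position of a walk is preceded or followed by at least $q$ steps. Summing over these steps, we bound the weighted sum of $\sum_{e\in\Gamma}g(e)$ by
$$2\sum_{l\le q}\sum_x\big(S_\pi^l(\pi^{-1}(j),x)+S_\pi^l(x,i)\big)\,g_\pi(x).$$

By loop erasure, a walk of length at most $q$ is a self-avoiding walk with a closed walk attached at each of its vertices. The closed walks of length at most $q$ at one vertex have total probability at most $1+2q\varepsilon$. Since $(1+2q\varepsilon)^{q+1}\le2$, we may restrict to self-avoiding walks at the cost of a factor $2$.

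Now average over $\pi$. The matching edges of a self-avoiding walk are distinct. By Proposition 2.4, each of them, and each step of $R$, contributes at most $(1+\delta)p_e$. Up to a further factor $2$, we obtain walks of $Q$ started at $i$ or $j$, with $g$ evaluated at the last edge. Thus (3.2) gives (3.5).

**For (3.7):** Give **every** walk $\omega$ of $Q$ of length $4q+1$ from $i$ to $j$ the mass $\Lambda^0(\omega)=np(\omega)$. Define $a(\omega^\pm)$ as the sum of the scores of its odd, respectively even, edges. The total mass is $1+O(\eta)$. By (3.8) and the sentences following it, the walks outside $\Omega$ have $\Lambda^0$-mass $O(\tau\delta)$.

Each edge of $\omega$ is preceded or followed by at least $2q$ steps. Summing over these steps gives a factor $1+O(\eta)$ and leaves a free walk from $i$ or $j$. On a free walk every score has mean zero, by (2.1). With (3.1) we get
$$\Big|\int a(\omega^\pm)\,d\Lambda^0\Big|\le C\eta\,mH(ij),\qquad\int|a(\omega^\pm)|^\nu d\Lambda^0\le(CmH(ij))^\nu .$$
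Compare $\Lambda^\pm$ with $\Lambda^0$ on $\Omega$ by (3.8). Treat the two exceptional sets by Hölder's inequality and (E3). The total error is at most $C(\tau\delta)^{1/2}mH(ij)$, which proves (3.7). □

For dense weights there is a shorter exchange, based on a Doeblin coupling.

**3.9 Proposition.** *Let $\varepsilon\le K/n$, $\gamma\ge\gamma_0$ and $c_1>0$. There are $m$ and $n_0$, depending only on $K,\gamma_0,c_1$, such that for $n\ge n_0$ and $|D|\le3L$ an exchange of length $m$ and defect $c_1m^{-6}$ exists.*

**Proof:** We reveal edges of $\pi^\pm\sim\mathbb P_{D^\pm}$ step by step, delete their vertices, and stop when the two systems agree.

In the first step we reveal $\pi^+(i)$. If the systems do not yet agree, they differ in just one vertex: some $x$ is present only in the minus system, and some $x'$ on the same side only in the plus system. Reveal the partner $y$ of $x$ in $\pi^-$ and the partner $y'$ of $x'$ in $\pi^+$, each with the law prescribed by its current system. If $y=y'$, the systems agree. Otherwise they differ just in $y$ and $y'$, and we continue, for at most $m$ steps in all.

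Let $\Lambda^\pm$ be the laws of the revealed sets. However $y$ and $y'$ are coupled, $E_{D^\pm}(F\mid\Gamma\subset\pi)$ is a martingale as $\Gamma$ grows. So (E1) holds without error.

The revealed edges form two chains, starting at $i$ and $j$. By (2.5), each step has conditional law at most $(1+\delta)Q(x,\cdot)$. So (3.2) gives (3.5). This law is also within total variation distance $\delta$ of $Q(x,\cdot)$.

Choose $b\ge2$ with $K(1-\gamma_0)^{b-2}\le1/2$. After the first step, proceed in rounds of $b$ conditionally independent steps followed by one maximally coupled step. Two independent walks of $Q$ occupy, after $b$ steps, each vertex of their side with probability at least $1/(2n)$, by (0.1). For their positions $x,x'$,
$$E\sum_y\min\{p_{xy},p_{x'y}\}\ge\frac nK\sum_yEp_{xy}\,Ep_{x'y}\ge\frac1{4K}.$$
For large $n$, a round therefore ends in agreement with probability at least $1/(4K)-2(b+1)\delta\ge1/(8K)$. After $r$ rounds the length is $m=1+r(b+1)$ and the defect is at most $2(1-1/(8K))^r$. Choose $r$ large. □

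## 4. The expected values and variances of the submatrices

**4.1 Proposition.** *For $|D|\le2L$:*

a) $|\mu_{D+ij}-\mu_D|\le C\tau^3\sqrt\varepsilon\,H_\nu(ij)\le H_\nu(ij)$ *for* $\nu=2,3$,

b) $\big|\sigma_D^2-\sum_{e\cap D=\emptyset}p_ea_e^2\big|\le C\tau^4\sqrt\varepsilon\le1/4$.

**Proof:** a) Let $M_\ell$ be the maximum of $|\mu_{D+ij}-\mu_D|/H(ij)$ over $|D|\le\ell$ and all $i,j\notin D$. By (2.5) and (3.1), $M_\ell\le2n$ for $\ell<4L$.

Let $|D|\le\ell\le3L$, and take the exchange of Proposition 3.6 with $q=\lceil20\tau\rceil$. Apply (E1) to $F=T_{D^\pm}-\mu_D$ and subtract:
$$|\mu_{D+ij}-\mu_D|\le\sum_\pm\Big|\int a(\Gamma)\,d\Lambda^\pm\Big|+\int|\mu_{D'}-\mu_D|\,d|\Xi|(D')+8\eta\sqrt n .$$
Deleting one row and one column at a time shows that $|\mu_{D'}-\mu_D|\le M_{\ell+m}G(D')$. By (3.4), $\int G\,d|\Xi|\le C\tau^3\sqrt\varepsilon\,H(ij)\le H(ij)/2$. Together with (3.7),
$$M_\ell\le C\tau^3\sqrt\varepsilon+\tfrac12M_{\ell+m}.$$
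Iterate from $\ell=2L$ and use $2^{-L/m}\le n^{-15}$.

b) Put $b_e=E_D(T_D\mid e\in\pi)-\mu_D=a_e+\mu_{D+e}-\mu_D$. Then
$$\sigma_D^2=\sum_e\mathbb P_D(e\in\pi)\,a_eb_e .\tag{4.2}$$
By (2.5) and part a), the difference to be estimated is at most $\delta+C\tau^3\sqrt\varepsilon\sum_ep_e|a_e|H_2(e)$. The last sum is at most $C\sqrt k$ by (2.1) and (3.1). □

## 5. The central step

From now on $\nu=3$. Let $c_1\le1$ be an absolute constant with $4C_1^2c_1^{1/3}\le1/4$. We assume:

**(5.1)** *$m\le43\tau$, and exchanges of length $m$ and defect $c_1m^{-6}$ exist for all $|D|\le L$ and $i,j\notin D$.*

Define
$$N(t)=\max_{|D|\le2L}2^{-|D|/m}|Y_D(t)|,\qquad\Delta(t)=\max_{|D|\le2L}\ \max_{i,j\notin D}\ 2^{-|D|/m}\,\frac{|Y_{D+ij}(t)-Y_D(t)|}{H(ij)^2}.$$
The next result says that deleting a row and a column has only a second-order effect, which is damped by the characteristic functions of the submatrices.

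**5.2 Proposition.** *For $0\le t\le\sqrt n$,*
$$\Delta(t)\le C\big(m^4t^2N(t)+n^{-7}\big).$$

**Proof:** By (3.1), the terms with $|D|>L$ are at most $n^{-14}$. So let $|D|\le L$, and write $w=2^{|D|/m}$, $H=H(ij)$ and
$$z(\Gamma)=a(\Gamma)+\mu_{D(\Gamma)}-\mu_{D^\pm}.$$
Proposition 4.1 a) gives $|z|\le U$. Apply (E1) to $1$, to $T_{D^\pm}-\mu_{D^\pm}$ and to $e^{\mathrm it(T_{D^\pm}-\mu_{D^\pm})}$. This yields
$$\int d\Lambda^\pm=1+O(\eta),\qquad\int z\,d\Lambda^\pm=O(\eta\sqrt n),\qquad Y_{D^\pm}=\int e^{\mathrm itz}\,Y_{D(\Gamma)}\,d\Lambda^\pm+O(\eta).$$
Consequently
$$\begin{aligned}Y_{D^\pm}-Y_D={}&\int(Y_{D(\Gamma)}-Y_D)\,d\Lambda^\pm+\mathrm it\int z\,(Y_{D(\Gamma)}-Y_D)\,d\Lambda^\pm\\&+\int(e^{\mathrm itz}-1-\mathrm itz)\,Y_{D(\Gamma)}\,d\Lambda^\pm+O(n^{-8}).\end{aligned}\tag{5.3}$$

Every $D'=D(\Gamma)$ satisfies $|Y_{D'}|\le2wN$. Deleting one row and one column at a time gives
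$$|Y_{D'}-Y_D|\le\min\{2w\Delta\,G(D')^2,\ 4wN\}\le w\,G(D')\sqrt{8\Delta N}.$$

Subtract the two equations (5.3). The first integrals combine to an integral against $\Xi$. By (3.4) and (5.1), it is at most
$$2w\Delta\cdot2c_1^{1/3}C_1^2H^2\le\tfrac14w\Delta H^2 .$$
By (E3), $\int U^2d\Lambda^\pm\le Cm^2H^2$. So the second and third terms together contribute at most
$$Cwm^2H^2\big(t\sqrt{\Delta N}+t^2N\big)\le wH^2\big(\tfrac14\Delta+C'm^4t^2N\big).$$
Divide by $wH^2\ge4/n$ and take the maximum. We obtain $\Delta\le\frac12\Delta+C(m^4t^2N+n^{-7})$. □

## 6. Application of Stein's method and proof of the theorems

**6.1 Proposition.** *Under (5.1), $\|\mathscr F_A-\Phi\|\le Ckm^4\beta$.*

**Proof:** Let $|D|\le L$. Conditioning on one edge gives
$$Y_D'(t)=\mathrm i\sum_e\mathbb P_D(e\in\pi)\,a_e\big(e^{\mathrm itb_e}Y_{D+e}(t)-Y_D(t)\big).$$
The bracket equals
$$\mathrm itb_eY_D+(e^{\mathrm itb_e}-1-\mathrm itb_e)Y_D+e^{\mathrm itb_e}(Y_{D+e}-Y_D).$$
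By (4.2), the first summand contributes exactly $-t\sigma_D^2Y_D$. Furthermore $|b_e|\le|a_e|+H(e)$, and Hölder's inequality and (3.1) give $\sum_ep_e|a_e|(a_e^2+H(e)^2)\le Ck\beta$. Proposition 5.2 therefore yields
$$|Y_D'(t)+t\sigma_D^2Y_D(t)|\le2^{|D|/m}B\,\big(t^2N(t)+n^{-7}\big)\qquad(0\le t\le\sqrt n),\tag{6.2}$$
where $B=C_2km^4\beta$ and $C_2\ge200$ is absolute. We may assume $B\le1$. Put $t_0=1/(8B)\le\sqrt n$.

Call $D$ *small* if $|D|\le\min\{L,1/(128\beta^2)\}$. For small $D$, Hölder's inequality gives
$$\sum_{e\cap D\ne\emptyset}p_ea_e^2\le(2|D|)^{1/3}\beta^{2/3}\le\tfrac14,$$
so $\sigma_D^2\ge1/2$ by Proposition 4.1 b). For the other $D$,
$$2^{-|D|/m}\le\max\{n^{-15},\,200m\beta^2\}\le B .$$

Let $\Theta$ be the maximum of $N(t)/(e^{-t^2/8}+B)$ on $[0,t_0]$. For small $D$, integration of (6.2) gives
$$\begin{aligned}2^{-|D|/m}\big|Y_D(t)-e^{-\sigma_D^2t^2/2}\big|&\le B\int_0^te^{-(t^2-u^2)/4}\big(u^2N(u)+n^{-7}\big)\,du\\&\le Bt\,(4\Theta+1)\,(e^{-t^2/8}+B).\end{aligned}\tag{6.3}$$
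Combining the two kinds of $D$, we get $\Theta\le1+(4\Theta+1)/8$, that is, $\Theta\le9/4$.

Esseen's smoothing inequality [7, section XVI.3] states, with $\sigma=\sigma_\emptyset$, that
$$\|\mathscr F_A-\Phi\|\le\frac2\pi\int_0^{t_0}\big|Y_\emptyset(t)-e^{-\sigma^2t^2/2}\big|\,\frac{dt}t+\frac{C}{\sigma t_0}.$$
By (6.3) with $D=\emptyset$, the right side is at most $CB$. □

**Proof of Theorem 1.1:** Parts a) and b) are (2.5) and Proposition 4.1 b) with $D=\emptyset$. For c), take $q=\lceil20\tau\rceil$ in Proposition 3.6. By (1.2), the defect is at most $Cc_0\tau^{-6}\le c_1m^{-6}$. So Proposition 6.1 applies, with $k,m\le43\tau$. □

**Proof of Theorem 1.3:** Since $\beta_A\ge n^{-1/2}$, we may assume that $n$ is large in terms of the parameters. Then (1.2) holds, and $k$ is bounded by (0.1).

In case a), Proposition 3.9 gives (5.1) with bounded $m$. In case b), $\lambda+\delta\le n^{-\alpha/2}$, so Proposition 3.6 with $q=\lceil20/\alpha\rceil$ does the same. Apply Proposition 6.1. □

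## 7. Applications to bounded scores and to truncated data

**7.1 Corollary.** *If $\gamma>0$, $s_A>0$ and $|a_{ij}|\le1$, then $\beta_A\le C\gamma^{-1}\log(2n\varepsilon)/s_A$.*

*In particular, consider a $d$-regular bipartite graph with $n$ vertices on each side, $\gamma\ge\gamma_0$ and $d\ge C(\gamma_0)\log^{10}n$. Let $X$ count the edges of a uniform perfect matching that lie in an arbitrary given set. If $\operatorname{Var}X>0$, the standardized $X$ is within Kolmogorov distance*
$$C(\gamma_0)\,\frac{\log^6n}{\sqrt{\operatorname{Var}X}}$$
*of the normal law. If $d\ge\alpha n$, the bound is $C(\gamma_0,\alpha)/\sqrt{\operatorname{Var}X}$.*

**Proof:** Subtract a constant from $a$ so that $\sum p_ea_e=0$ and $|a|\le2$. The function $\psi(x)=\sum_yp_{xy}a_{xy}$ then has sum zero on each side. Hence
$$|Q^l\psi|\le2\min\{1,\sqrt{n\varepsilon}\,\lambda^{l-1}\}\qquad(l\ge1).$$
So $\phi=\sum_{l\ge0}(-Q)^l\psi$ solves $\phi+Q\phi=\psi$ and is bounded by $C\gamma^{-1}\log(2n\varepsilon)$. We may take $\breve a_{xy}=a_{xy}-\phi(x)-\phi(y)$, and $\beta_A\le\max|\breve a|/s_A$.

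The rest follows from Theorems 1.1 and 1.3 a). The finitely many $n$ for which (1.2) fails in the dense case are absorbed in the constant, since $\operatorname{Var}X\le n^2$. □

Since $X$ is integer valued, the order $1/\sqrt{\operatorname{Var}X}$ cannot be improved when $\operatorname{Var}X\ge1$.

The last result avoids any reference to the spectrum. It covers all weights bounded above and below. It also covers truncated data in which each observation may move by at least $\alpha n$ ranks, whatever the remaining restrictions are.

**7.2 Corollary.** *Let $0<\alpha<1$. Suppose that $0\le w_{ij}\le1$ for all $i,j$, and $w_{ij}\ge\alpha$ for $|i-j|\le\alpha n$. If $\operatorname{Var}(T_A)>0$, then*
$$\|\mathscr F_A-\Phi\|\le C(\alpha)\,\beta_A .$$

**Proof:** In this proof all constants depend on $\alpha$, and we may assume that $n$ is large. Split $\{1,\dots,n\}$ into $N\le8/\alpha$ intervals $J$ of lengths between $\alpha n/8$ and $\alpha n/2$. Then $w\ge\alpha$ on $J\times J'$ for equal or adjacent intervals. In particular $W$ is fully indecomposable, so $p_{ij}=r_iw_{ij}c_j$ with positive $r_i,c_j$.

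Let $r_J,c_J$ denote the sums over $J$. The row sums of $P$ show that $r_Jc_{J'}\le n/\alpha$ for equal or adjacent intervals. On the other hand,
$$\sum_i\log(r_ic_i)=\sum_{i,j}p_{ij}\log(r_ic_j)\ge\sum_{i,j}p_{ij}\log p_{ij}\ge-n\log n .$$
By concavity, $\sum_J|J|\log(nr_Jc_J/|J|^2)\ge0$. Each logarithm is bounded above, hence each is bounded below. Thus $r_Jc_J\asymp n$. It follows that $r_J\asymp r_{J'}$ for adjacent intervals, and so $r_Jc_{J'}\asymp n$ for all pairs.

For $i\in J$ we have $1/\sum_jc_j\le r_i\le1/(\alpha c_J)$, and likewise for the columns. Therefore $r_ic_j\asymp1/n$ for all $i,j$. This gives $\varepsilon\le K/n$. It also gives $p_{ij}\ge c/n$ on equal or adjacent intervals, so all entries of $(PP^{\mathsf T})^N$ are at least $c'/n$. Hence $\lambda^{2N}\le1-c'$, and Theorem 1.3 a) applies. □
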